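# A short proof of Defant's characterization of valid compositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of preimages of a permutation under West's stack-sorting map is a sum over its *valid compositions*. Defant characterized these compositions by explicit linear inequalities, answering a question of Bousquet-Mélou. We give a short, self-contained proof. We let hooks run past the end of the permutation, so that every composition determines a system of nested intervals. This system is a valid hook configuration exactly when each interval reaches at least as far as the corresponding canonical hook. One count turns this condition into Defant's inequalities. The argument also gives a criterion for arbitrary permutations that does not involve the canonical configuration.

## 1. Introduction

West's stack-sorting map $s$ [9] acts on words of distinct integers. It fixes the empty word and satisfies $s(LwR)=s(L)s(R)w$, where $w$ is the largest letter. A permutation is *sorted* if it lies in the image of $s$.

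Fix $\pi\in S_n$, with $n\ge1$. Let $d_1<\dots<d_k$ be its descents, and put $d_0=0$ and $d_{k+1}=n$. All intervals below are intervals of integers. We recall the definitions from [4].

Plot the points $(x,\pi_x)$. A *hook* starts at one of these points, goes up, and then goes right to end at another. A *valid hook configuration* consists of one hook from $(d_j,\pi_{d_j})$ to some $(b_j,\pi_{b_j})$ for each $j=1,\dots,k$, subject to two rules:

- No point of the plot lies directly above a hook.
- Two hooks do not meet, except where one ends and the other starts.

Each point that is not the end of a hook looks straight up, ignoring any hook that starts at that point. Let $q_j$ count the points that see hook $j$, and let $q_0$ count those that see no hook. The tuples $(q_0,\dots,q_k)$ induced in this way are the *valid compositions* of $\pi$.

If $\pi$ is sorted, its *canonical configuration* is obtained by choosing the endpoints $b_k^*,\dots,b_1^*$ in this order, each as small as the two rules allow. Let $(q_0^*,\dots,q_k^*)$ be the composition it induces. For $1\le m\le k$, define $e_m$ by $d_{e_m-1}<b_m^*\le d_{e_m}$, and put $e_0=k+1$. Let $\alpha_j$ be the number of $m\in\{1,\dots,k\}$ with $e_m=j$.

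The main general theorem of [4], Theorem 2.4 in the arXiv version, is the following.

**Theorem 1 (Defant).** *Let $\pi\in S_n$ be sorted. A composition $(q_0,\dots,q_k)$ of $n-k$ into $k+1$ positive parts is a valid composition of $\pi$ if and only if both of the following hold.*

*(a) For every $m\in\{0,\dots,k\}$,*
$$\sum_{j=m}^{e_m-1}q_j\ \ge\ \sum_{j=m}^{e_m-1}q_j^*.$$

*(b) For all $m,p\in\{0,\dots,k\}$ with $m\le p\le e_m-2$,*
$$\sum_{j=m}^{p}q_j\ \ge\ d_{p+1}-d_m-\sum_{j=m+1}^{p+1}\alpha_j.$$

### Previous work

Defant [2] proved that $|s^{-1}(\pi)|=\sum_q C_{q_0}\cdots C_{q_k}$, where $q$ runs over the valid compositions and $C_i$ is a Catalan number. Together with Theorem 1, this answers Bousquet-Mélou's question [1] of how to compute $|s^{-1}(\pi)|$.

Theorem 1 was announced in [3], where its proof was omitted as "quite technical". It was proved in [4], and I know of no other published proof of these inequalities.

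There are two later structural descriptions. In [5], Defant showed by a recursive decomposition that the valid compositions are the lattice points of a nestohedron, which can be read from Bousquet-Mélou's canonical tree. Reaching Theorem 1 that way would also require the inequality description of a nestohedron and a translation from trees to the parameters above. In [6], he described the fibres of $s$ by noncrossing matchings and laminar matroids.

### What is new

The main contribution is a simpler proof of Theorem 1, which uses no result from the literature. Most of the proof in [4] concerns the sufficiency of (a) and (b). It needs an estimate showing that hooks can be placed, followed by an induction on positions and heights that contains two separate counting arguments. Here the estimate is unnecessary. The induction is replaced by looking at the largest entry of an interval, and the two counts are replaced by one substitution. Section 5 gives a detailed comparison and credits the ingredients that are retained.

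The method also gives Theorem 2 in Section 4, a single family of inequalities that can be read directly from any permutation, sorted or not.

## 2. Hooks as intervals

We first restate the definitions without pictures. Let $1\le j\le k$ and $d_j<b_j\le n$. Hook $j$ can be drawn, and has no point above it, exactly when

$$\pi_{b_j}\text{ is the largest of }\pi_{d_j},\dots,\pi_{b_j}.\tag{M}$$

Assume (M) for all hooks, and consider hooks $m<j$. If $b_m\le d_j$, they meet at most in the permitted way. If $b_j<b_m$, hook $j$ lies strictly under hook $m$. If $d_j<b_m\le b_j$, both pass through $(d_j,\pi_{b_m})$, which is forbidden. So the second rule says

$$b_m\notin(d_j,b_j]\qquad\text{whenever }m<j.\tag{N}$$

We record a valid configuration as $b=(b_0,\dots,b_k)$, with $b_0=n+1$. Then (N) also holds for $m=0$. We write $b\ge b^*$ if $b_j\ge b_j^*$ for all $0\le j\le k$.

Define a **nesting** to be any integer tuple $b=(b_0,\dots,b_k)$ that satisfies (N) and has $b_j>d_j$ for all $j$. We do not require (M), or $b_0=n+1$, or any upper bound on the $b_j$. The **blocks** of $b$ are the disjoint sets

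$$A_m=(d_m,b_m]\setminus\bigcup_{j>m}(d_j,b_j]\qquad(0\le m\le k).$$

Condition (N) says exactly that $b_m\in A_m$ for all $m$. The **type** of $b$ is the tuple $q$ with $q_m=|A_m|-1$.

In a valid configuration, the lowest hook over a point is the one of largest index. The points counted by the $m$th part of the induced composition therefore occupy the positions $A_m\setminus\{b_m\}$. So *a valid configuration is a nesting, and its type is the composition it induces.*

Put $J(m,x)=\{j\in\{0,\dots,k\}: d_m\le d_j<x\}$. Every nesting satisfies

$$(d_m,x]\ \subseteq\bigsqcup_{j\in J(m,x)}A_j\quad\text{for }d_m<x\le b_m,\qquad\text{with equality if }x=b_m.\tag{1}$$

Indeed, a position $y\in(d_m,x]$ lies in $A_j$ for the largest $j$ with $y\in(d_j,b_j]$, and this $j$ belongs to $J(m,x)$. When $x=b_m$, the reverse inclusion holds because (N) gives $b_j\le b_m$ for all $j\in J(m,b_m)$.

## 3. Proof of Theorem 1

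**Lemma 1.** *Every tuple $(q_0,\dots,q_k)$ of nonnegative integers is the type of exactly one nesting.*

*Proof.* Choose $b_k,\dots,b_0$ in this order. The requirements $b_m\in A_m$ and $|A_m|=q_m+1$ say exactly that $b_m$ is the $(q_m+1)$st integer after $d_m$ outside the finite set $\bigcup_{j>m}(d_j,b_j]$. ∎

**Lemma 2.** *A nesting $b$ whose type has sum $n-k$ is a valid configuration if and only if $b\ge b^*$.*

*Proof.* Let $b$ be valid, so that $b_0=b_0^*$. Let $m\ge1$, and suppose $b_j^*\le b_j$ for all $j>m$. The value $b_m$ satisfies (M) and avoids the intervals $(d_j,b_j^*]\subseteq(d_j,b_j]$ for $j>m$. It is thus an allowed choice for $b_m^*$, so $b_m^*\le b_m$. Hence $b\ge b^*$ by downward induction.

Conversely, let $b\ge b^*$. The blocks have total size $n+1$ and cover $(0,b_0]\supseteq[1,n+1]$, so they partition $[1,n+1]$. Hence $b_0=n+1$, and $b_j\le n$ for $j\ge1$.

Suppose (M) fails for some $m\ge1$. Then the largest of $\pi_{d_m},\dots,\pi_{b_m}$ is not the last, so it sits at a descent $d_j$ with $d_m\le d_j<b_m$. By (N),
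$$d_j<b_j^*\le b_j\le b_m.$$
But $\pi_{b_j^*}>\pi_{d_j}$, which contradicts maximality. ∎

Let $B^*=\{b_0^*,\dots,b_k^*\}$. Each block of $b^*$ contains exactly one element of $B^*$, namely its last element.

**Lemma 3.** *A nesting $b$ of type $q$ satisfies $b\ge b^*$ if and only if*

$$\sum_{j\in J(m,x)}q_j\ \ge\ \bigl|(d_m,x]\setminus B^*\bigr|\qquad\text{for all }0\le m\le k\text{ and }d_m<x<b_m^*.\tag{2}$$

*Proof.* Write $I=(d_m,x]$ and $J=J(m,x)$. The inequality in (2) says that $|I|\le\sum_{j\in J}q_j+|I\cap B^*|$.

Let $b\ge b^*$. By (1), the blocks $A_j$ with $j\in J$ cover $I$. Each contributes at most $q_j$ elements besides $b_j$. If it contributes $b_j$, then $b_j^*\in I$ too, because $d_m\le d_j<b_j^*\le b_j$. This proves (2).

If instead $b_m<b_m^*$ for some $m$, take $x=b_m$. The equality in (1) gives $|I|=\sum_{j\in J}q_j+|J|$. By (1) applied to $b^*$, we can have $b_j^*\in I$ only if $j\in J$. Since $m\in J$ and $b_m^*\notin I$, we get $|I\cap B^*|<|J|$. So (2) fails. ∎

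**Proof of Theorem 1.** By Lemmas 1–3, the composition $q$ is valid if and only if (2) holds. It remains to identify (2) with (a) and (b).

Fix $m$. The descents cut the range $d_m<x<b_m^*$ into the pieces
$$(d_p,d_{p+1}]\quad(m\le p\le e_m-2)\qquad\text{and}\qquad(d_{e_m-1},\,b_m^*-1].$$
The last piece is nonempty. For $m=0$ it is $(d_k,n]$, and for $m\ge1$ the position $b_m^*-1$ is not a descent, by (M).

On each piece, the left side of (2) is constant and the right side is nondecreasing in $x$. It therefore suffices to test the last point of each piece.

- At $x=d_{p+1}$, we have $J(m,x)=\{m,\dots,p\}$, and $(d_m,x]$ contains $\alpha_{m+1}+\dots+\alpha_{p+1}$ elements of $B^*$. So (2) is (b).
- At $x=b_m^*-1$, we have $J(m,x)=J(m,b_m^*)=\{m,\dots,e_m-1\}$. The right side of (2) equals $|(d_m,b_m^*]\setminus B^*|$, which is $q_m^*+\dots+q_{e_m-1}^*$ by the equality in (1) for $b^*$. So (2) is (a). ∎

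**Remark (existence of $b^*$).** The statement of Theorem 1 presupposes that the greedy construction of $b^*$ succeeds when $\pi$ is sorted. This needs no outside result either. The first paragraph of the proof of Lemma 2 shows that the construction succeeds whenever some valid configuration exists. Every word $s(L)s(R)w$ has one, by induction on length. Take valid configurations of $s(L)$ and $s(R)$. If there is a descent between these two factors, add a hook from it to the final letter $w$. Conditions (M) and (N) are preserved, since $w$ is the largest letter and ends no other hook.

**Example.** For $\pi=2135467$ we have $(d_0,d_1,d_2)=(0,1,4)$ and $b^*=(8,3,6)$. The six compositions of $5$ into three parts have the following nestings.

| $q$ | $(3,1,1)$ | $(2,2,1)$ | $(1,3,1)$ | $(2,1,2)$ | $(1,2,2)$ | $(1,1,3)$ |
|---|---|---|---|---|---|---|
| $b$ | $(8,3,6)$ | $(8,4,6)$ | $(8,7,6)$ | $(8,3,7)$ | $(8,4,7)$ | $(4,3,8)$ |

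The first five satisfy $b\ge b^*$ and are valid. In the last, $b_0=4<b_0^*$. Taking $m=0$ and $x=4$ in (2) gives the violated inequality, $q_0+q_1\ge3$.

## 4. A criterion without the canonical configuration

**Theorem 2.** *Let $\pi\in S_n$ be arbitrary, and put $\pi_0=+\infty$. A composition $(q_0,\dots,q_k)$ of $n-k$ is a valid composition of $\pi$ if and only if*

$$\sum_{j\in J(m,x)}(q_j+1)\ >\ x-d_m\tag{3}$$

*whenever $0\le m\le k$, $d_m<x\le n$, and $\pi_{d_m}$ is the largest of $\pi_{d_m},\dots,\pi_x$.*

*Proof.* Let $r_m$ be the first position after $d_m$ whose entry exceeds $\pi_{d_m}$, or $n+1$ if there is none. In particular, $r_0=n+1$. The pairs $(m,x)$ in the statement are those with $d_m<x<r_m$.

Let $b$ be the nesting of type $q$. The inclusion (1) is strict for $x<b_m$, since its right side contains $b_m$. It is an equality for $x=b_m$. So the inequalities (3) say exactly that $b\ge r$.

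If $b$ is valid, then $b\ge r$ by (M). Conversely, if $b\ge r$, repeat the converse part of the proof of Lemma 2 with $r$ in place of $b^*$. Counting the elements of the blocks gives $b_0=n+1$ and $r_j\le b_j\le n$ for $j\ge1$. Hence $\pi_{r_j}>\pi_{d_j}$ for $j\ge1$, and the largest-entry argument proves (M). ∎

In [4], Theorem 1 is applied to two families of permutations by computing their canonical parameters. Theorem 2 handles both directly.

- Let $\pi$ be a direct sum of copies of $1$ and $21$. For $m\ge1$, (3) says only that $q_m\ge1$. For $m=0$, it reduces to $q_0+\dots+q_p\ge d_{p+1}-p$ for $0\le p<k$.
- Let $\pi=(k+1)k\cdots1(k+2)\cdots n$. In each instance of (3), either $|J(m,x)|=x-d_m$ or the left side is $n+1$. So every composition of $n-k$ into $k+1$ positive parts is valid.

## 5. Comparison and credit

Several ingredients are Defant's. He recovers a valid configuration from its composition, right to left, in [3, Lemma 3.1]. The forward implications of Lemmas 2 and 3 are his necessity argument from [4], written in terms of blocks. The observation that a point above a hook forces a conflicting descent appears in [3, §2], for a different set of axioms.

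Sankar [8] treats hooks as matched parentheses. Lemma 1 is the parking procedure of Konheim and Weiss [7] on an unbounded street, with $q_m+1$ cars preferring the space $d_m+1$.

The simplification comes from allowing nestings that need not fit inside the permutation or respect its values. Positions and values can then be treated separately: Lemmas 1 and 3 never use the values of $\pi$. The table shows the effect on the proof of sufficiency.

| Task | In [4] | Here |
|---|---|---|
| Show that the endpoints exist | Estimate the number of available endpoints, using (b) | Automatic on the unbounded line |
| Show that $b\ge b^*$ | Induct on positions and heights together, with one count using (b) and another using (a) | Put $x=b_m$ in (2) |
| Show that the hooks are valid | Use the same induction, a claim about left-to-right maxima, and checks left to the reader | Look at the largest entry in $[d_m,b_m]$ |

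## References

1. M. Bousquet-Mélou, *Sorted and/or sortable permutations*, Discrete Math. 225 (2000), 25–50.
2. C. Defant, *Postorder preimages*, Discrete Math. Theor. Comput. Sci. 19(1) (2017). arXiv:1604.01723.
3. C. Defant, *Preimages under the stack-sorting algorithm*, Graphs Combin. 33 (2017), 103–122. arXiv:1511.05681.
4. C. Defant, *Stack-sorting preimages of permutation classes*, Sém. Lothar. Combin. 82 (2020), Article B82b. arXiv:1809.03123.
5. C. Defant, *Fertilitopes*, arXiv:2102.11836.
6. C. Defant, *Log-concavity in Narayana transforms and stack-sorting fibers*, arXiv:2611.13479.
7. A. G. Konheim and B. Weiss, *An occupancy discipline and applications*, SIAM J. Appl. Math. 14 (1966), 1266–1274.
8. M. Sankar, *Further bijections to pattern-avoiding valid hook configurations*, arXiv:1910.08895.
9. J. West, *Permutations with forbidden subsequences and stack-sortable permutations*, Ph.D. thesis, MIT, 1990.
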